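\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\innp}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\Ac}{\mathcal A}\newcommand{\Bc}{\mathcal B}\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}\newcommand{\Ec}{\mathcal E}\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}\newcommand{\Oc}{\mathcal O}\newcommand{\Pc}{\mathcal P}
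\newcommand{\Xc}{\mathcal X}
\newcommand{\bfm}{\mathbf m}\newcommand{\bfv}{\mathbf v}\newcommand{\qq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}\newcommand{\om}{\omega}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Op}{Op}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Ran}{Ran}
\newcommand{\stepp}{\smallskip\noindent$\bullet$\quad}

\begin{document}

\title[Resonant absorption of Alfv\'en waves]{Resonant absorption and uniform resolvent estimates for Alfv\'en waves in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the power dissipated by time-harmonic waves in a cold line-tied plasma converges when the resistivity and the viscosity go to zero, that the limit does not depend on them, and that the heat concentrates on a null set of field lines. The equilibrium is three-dimensional and has no symmetry. We assume that the Alfv\'en frequency has an escape function. For a uniform field and any smooth density, this holds at almost every frequency. The proofs rely on a Mourre estimate which is uniform with respect to the dissipation.
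\end{abstract}

\maketitle

\section{Introduction}

Consider a cold plasma at rest in a three-dimensional region $\Omega$, with density $\rho$ and magnetic field $B$. We are interested in the limit $\eta,\nu\to0$ for the forced linearized equations of magnetohydrodynamics
\begin{equation}\label{eq-mhd}
\begin{cases}
\rho\,\partial_t u=\curl b\times B+\nu\divg(\mathsf v\nabla u)+Fe^{-i\om t},\\
\partial_t b=\curl\big(u\times B-\eta\,\mathsf r\curl b\big).
\end{cases}
\end{equation}
The unknown $U=(u,b)$ consists of the velocity and the perturbation of the magnetic field. The parameters $\eta\in\,]0,1]$ and $\nu\in[0,1]$ give the sizes of the resistivity and of the viscosity, and the tensors $\mathsf r$ and $\mathsf v$ give their profiles. We set $\delta=\max(\eta,\nu)$. The density of heating and the total dissipated power are
\[
\qq(U)=\eta\,\mathsf r\curl b\cdot\curl\bar b+\nu\,\mathsf v\nabla u:\nabla\bar u,\qquad Q(U)=\int_\Omega\qq(U).
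\]

In an ideal plasma each field line can oscillate on its own, with frequencies which vary from one line to another and fill the Alfv\'en continuum. Resonant absorption is the following prediction. If $\om$ lies in this continuum, the power dissipated by the time-harmonic solution tends to a non-zero limit, the limit is insensitive to the dissipation mechanism, and the heat is deposited in layers of width $\delta^{1/3}$. This is the basis of Alfv\'en wave heating in fusion devices \cite{GT73,CH74}, of a leading theory of coronal heating \cite{Ion78}, and of field line resonances in the magnetosphere \cite{Sou74}.

For slabs and cylinders the problem is an ordinary differential equation, and the prediction was derived by matched asymptotic expansions \cite{KT77,Dav87,GRH95}. Formal and numerical extensions to two-dimensional variations are given in \cite{TW93,RW10}. In three dimensions a new difficulty appears: the frequencies of a field line depend on the polarization, so the condition of resonance no longer determines a surface \cite{KLM95}. Wright and Elsden \cite{WE16} found a whole zone filled with admissible ``resonant paths'', among which the solution selects a few. This selection has been studied by simulations and formal arguments, reviewed in \cite{EWD22}.

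The rigorous results that we know for the Alfv\'en continuum concern planar shears. We refer to \cite{RZ17,LMZZ21} for damping in the ideal case and to \cite{MZ26} for enhanced dissipation near a linear magnetic shear. To our knowledge resonant absorption has not been proved for any equilibrium without symmetry, even when $B$ is uniform.

A related phenomenon occurs for internal waves, for which a dissipation rate independent of the viscosity was predicted by Ogilvie \cite{Ogi05}. The model there is a scalar pseudo-differential operator of order $0$ on a closed manifold. Its limiting absorption principle is due to Colin de Verdi\`ere and Saint-Raymond \cite{CSR20}, see also \cite{CdV20,DZ19}, and small viscosity is considered in \cite{GZ22,FW25}. We take from these papers the idea of using an escape function for a Hamiltonian of degree $0$. Here the Hamiltonian is an eigenvalue of a boundary value problem along the field lines, and we work with the full system \eqref{eq-mhd}.

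\medskip

Let us state our assumptions. The set $\Omega$ is a smooth, compact and connected domain of $\R^3$ or of $\T^2\times\R$, whose boundary has two components $S_0$ and $S_1$. The field $B$ is smooth, does not vanish, and satisfies $\divg B=0$ and $\curl B=0$. It is transverse to $\partial\Omega$, and every field line goes from $S_0$ to $S_1$. Thus the field lines are labelled by the closed surface $M=S_0$, and we denote by $\pi:\Omega\to M$ the corresponding projection. The density is any smooth positive function. The tensors $\mathsf r$ and $\mathsf v$ are smooth, real and symmetric, $\mathsf r$ is positive definite, $\mathsf v$ is non-negative, and the form $\int\mathsf v\nabla u:\nabla\bar u$ is coercive on $H^1_0(\Omega)$. The walls are perfectly conducting:
\begin{equation}\label{eq-bc}
(u\times B-\eta\,\mathsf r\curl b)\times n=0\quad\text{on }\partial\Omega,\qquad u=0\quad\text{on }\partial\Omega\text{ if }\nu>0.
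\end{equation}
For $F=0$ we write the system as $i\partial_tU=H_{\eta,\nu}U$. The ideal operator $H_0$, which corresponds to $\eta=\nu=0$, is self-adjoint for the energy $\nr U_{\rm en}^2=\int_\Omega(\rho|u|^2+|b|^2)$. With $f=(F/\rho,0)$, the amplitude of the time-harmonic solution is
\[
U_{\eta,\nu}=-i(H_{\eta,\nu}-\om)^{-1}f .
\]
It is well defined for all $\om>0$ by Lemma \ref{lem-invertible}.

For $(x,\xi)\in T^*M\setminus0$ we set $\ell=|\pi^*\xi|^2/|B|^2$ along the field line $\pi^{-1}(x)$. Standing Alfv\'en waves on this line are described by the classical equation (see for instance \cite{KLM95,WE16})
\begin{equation}\label{eq-SL}
-B\cdot\nabla\big(\ell\,B\cdot\nabla Y\big)=\lambda^2\rho\,\ell\,Y,\qquad Y=0\text{ at both ends}.
\end{equation}
Its eigenfrequencies $0<\om_1(x,\xi)<\om_2(x,\xi)<\cdots$ are simple, hence smooth, and they are homogeneous of degree $0$ in $\xi$. For $\om>0$ the characteristic set
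\[
\Sigma(\om)=\bigcup_{j\geq1}\{\om_j=\om\}\subset T^*M\setminus0
\]
is a finite disjoint union of closed cones. Let $p$ be the function equal to $\om_j$ near the $j$-th cone, and let $\varphi^t$ be its Hamiltonian flow. Since $\xi\cdot\partial_\xi p=0$, the projections of the trajectories on $M$ are orthogonal to $\xi$. They are the resonant paths of \cite{WE16}. We use the convention $\{p,k\}=\partial_\xi p\cdot\partial_xk-\partial_xp\cdot\partial_\xi k$.

\begin{definition}\label{def-escape}
We denote by $\Ec$ the set of $\om>0$ for which there is a real function $k\in C^\infty(T^*M\setminus0)$, homogeneous of degree $1$, such that $\{p,k\}>0$ on $\Sigma(\om)$. We denote by $\Oc$ the set of $\om\in\Ec$ which are not eigenvalues of $H_0$.
\end{definition}

The set $\Ec$ is open, and we will see that $\Ec\setminus\Oc$ is discrete in $\Ec$. Our main results are the following two theorems.

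\begin{theorem}[Resonant absorption]\label{th-power}
Let $F\in C^\infty(\Omega)$. Then, locally uniformly in $\om\in\Oc$,
\[
\lim_{\delta\to0}Q(U_{\eta,\nu})=\Pc(\om,F):=\Im\innp{(H_0-\om-i0)^{-1}f}{f}_{\rm en}.
\]
In particular the limit does not depend on $\mathsf r$, on $\mathsf v$ or on the ratio $\nu/\eta$. It vanishes if $\Sigma(\om)=\emptyset$. For $F$ in a residual subset of $C^\infty(\Omega)$, it is positive on an open and dense subset of $\{\om\in\Oc:\Sigma(\om)\neq\emptyset\}$.
\end{theorem}

Let $\Gamma(\om)$ be the set of points of $\Sigma(\om)$ whose backward trajectory reaches the zero section in finite time. By \cite[\S3]{CdV20} this is the cone over the attractor of the foliation induced by $\varphi^t$ on the surface $\Sigma(\om)/\R_+^*$. Let $\Ac(\om)$ be its projection on $M$.

\begin{theorem}[Location of the heating]\label{th-location}
Let $\om\in\Oc$ and $F\in C^\infty(\Omega)$. The set $\Ac(\om)$ is compact and has measure zero. For any neighborhood $\mathcal V$ of $\Ac(\om)$ in $M$ we have
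\[
\lim_{\delta\to0}\int_{\Omega\setminus\pi^{-1}(\mathcal V)}\qq(U_{\eta,\nu})=0.
\]
If $\Pc(\om,F)>0$, there is $C\geq1$ such that $C^{-1}\delta^{-1/3}\leq\nr{U_{\eta,\nu}}_{\rm en}^2\leq C\delta^{-1/3}$ for small $\delta$.
\end{theorem}

So heating can only occur on the attracting resonant paths. According to \cite[Theorem 6.1]{CdV20}, we have $\om\in\Ec$ as soon as $dp\neq0$ on $\Sigma(\om)$ and the foliation is Morse--Smale. The attractor is then made of the attracting cycles, the attracting singular points and the unstable manifolds of the saddles with negative divergence.

When $B$ is uniform, as in the usual model of a coronal loop, the assumption on the dynamics can be checked directly.

\begin{corollary}\label{cor-uniform}
Let $B=(0,0,1)$, let $\Omega\subset\T^2\times\R$ be the region between two disjoint smooth graphs, and let $\rho$ be any smooth positive function. Then the $\om_j$ only depend on $x\in\T^2$, the complement of $\Oc$ in $]0,+\infty[$ is closed and has measure zero, and $\Ac(\om)=\bigcup_j\{x:\om_j(x)=\om\}$ for $\om\in\Oc$.
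\end{corollary}

Indeed $\ell$ is constant along each line and disappears from \eqref{eq-SL}. If $\om$ is a regular value of all the $\om_j$, we take $k=-\nabla\om_j\cdot\xi$ near $\{\om_j=\om\}$. Then $\{p,k\}=|\nabla\om_j|^2>0$, and $\Gamma(\om)$ consists of the points $(x,-t\nabla\om_j(x))$ with $t>0$ and $\om_j(x)=\om$. A critical value is not in $\Ec$. We conclude by Sard's theorem and the discreteness of $\Ec\setminus\Oc$.

\begin{remark}
The condition $\om\in\Ec$ is stable under small smooth perturbations of $(\Omega,B,\rho)$, so it holds for open sets of curved equilibria. We do not prove that it is generic among all curved equilibria. We do not consider plasma pressure, equilibrium currents, magnetic nulls or lateral walls either.
\end{remark}

Both theorems come from resolvent estimates. Let $\Hc$ be the space of finite energy states and let $\Lambda$ be the first order operator which measures the regularity across the field lines (see Section \ref{sec-lift}). We set $\Hc^\sigma=\Dc(\Lambda^\sigma)$ for $\sigma\geq0$, with dual $\Hc^{-\sigma}$. With $\Pi_j=\mathbf 1_{[2^j,2^{j+1}[}(\Lambda)$ we define the spaces of Agmon--H\"ormander type $\Bc$ and $\Bc^*$ by the norms
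\[
\nr U_\Bc=\sum_{j\geq0}2^{j/2}\nr{\Pi_jU},\qquad\nr U_{\Bc^*}=\sup_{j\geq0}2^{-j/2}\nr{\Pi_jU}.
\]

\begin{theorem}[Uniform resolvent estimates]\label{th-resolvent}
The eigenvalues of $H_0$ in $\Ec$ have finite multiplicity and do not accumulate in $\Ec$. Its spectrum in $\Oc$ is purely absolutely continuous. Let $I\subset\Oc$ be compact.
\begin{enumerate}[(i)]
\item There is $C\geq0$ such that for $\om\in I$ and for $\delta$ and $\gamma\geq0$ small enough,
\[
\nr{(H_{\eta,\nu}-\om-i\gamma)^{-1}}_{\Bc\to\Bc^*}\leq C,\qquad\nr{(H_{\eta,\nu}-\om)^{-1}}_{\Hc\to\Hc}\leq C\delta^{-1/3}.
\]
\item Let $\Phi\in\Bc$ and $\sigma>\frac12$. The limit $(H_0-\om-i0)^{-1}\Phi$ exists in $\Hc^{-\sigma}$ and is continuous in $\om$. As $(\delta,\gamma)\to0$ with $\gamma\geq0$, the vector $(H_{\eta,\nu}-\om-i\gamma)^{-1}\Phi$ converges to it in $\Hc^{-\sigma}$, uniformly in $\om\in I$.
\end{enumerate}
\end{theorem}

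By a Neumann series, the eigenvalues of $H_{\eta,\nu}$ with real part in $I$ have a damping rate at least $c\delta^{1/3}$ for some $c>0$.

\medskip

The proof of Theorem \ref{th-resolvent} uses the differential inequality of Mourre \cite{Mou81} in the dissipative form introduced by Royer \cite{Roy10}. There the commutator only has to be positive modulo the damping, and the terms which contain the damping are controlled by quadratic estimates. For a damping of positive order, handled as a form, see \cite{Roy16} and Khenissi and Royer \cite{KR17}. A conjugate operator was also used for viscous shear flows in \cite{GNRS20}. The abstract theorems of \cite{Roy10,Roy16} need a damping which is bounded relative to the self-adjoint part. This fails here, so we give the whole argument. The main new points are a conjugate operator which commutes exactly with the differential part of the ideal system, and a description of the quasimodes which needs no analysis of boundary layers.

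\medskip

In Section \ref{sec-setting} we write the system in flux coordinates and compute the commutators. Section \ref{sec-quasimodes} describes the quasimodes. Theorem \ref{th-resolvent} is proved in Section \ref{sec-resolvent}, Theorem \ref{th-power} in Section \ref{sec-power} and Theorem \ref{th-location} in Section \ref{sec-location}. Unless otherwise stated, constants do not depend on $\eta$ and $\nu$. For the pseudo-differential calculus and semiclassical measures we refer to \cite{Zwo12}.

\section{Flux coordinates and commutators}\label{sec-setting}

\subsection{The system in flux coordinates}

The flow of $B$, with rescaled time, identifies $\Omega$ with $M\times[0,1]$ in such a way that $B=\beta\partial_s$ with $\beta>0$. Since $\divg B=0$, the $2$-form $\varpi=\iota_B\mathrm{vol}$ is the pull-back of an area form on $M$, and the volume element is $\beta^{-1}\varpi\,ds$. We fix a metric on $M$ with area form $\varpi$ and we use it to identify vectors and $1$-forms on $M$. From now on $\innp\cdot\cdot$ and $\nr\cdot$ refer to the $L^2$ structure given by this metric and the measure $\varpi\,ds$, and $\divg$ is the divergence on $M$.

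We represent $u$ by $y=d\pi(u)$ and $w=u\cdot B/|B|$, and $b$ by the $1$-form $b_M+b_s\,ds$. Thus $U=(y,w,b_M,b_s)$. The energy is $\innp{mU}U$, where $m=\operatorname{diag}(m_y,m_w,m_b)$ is a smooth, real and positive definite matrix. We have
\[
db=ds\wedge Jb+d_Mb_M,\qquad\text{where } Jb=\partial_sb_M-d_Mb_s.
\]
The $1$-form associated with $\curl b\times B$ is $\iota_Bdb=\beta Jb$. Hence the integral over $\Omega$ of $(\curl b\times B)\cdot\bar u$ is $\innp{Jb}{y}$. For $U$ and $\tilde U=(\tilde y,\tilde w,\tilde b)$ we set
\[
P(U,\tilde U)=i\innp{Jb}{\tilde y}-i\innp y{J\tilde b}.
\]
This Hermitian form contains no coefficient of the equilibrium.

Let $\Kc$ be the space of $U\in\Hc$ such that $\curl b\in L^2$ and, if $\nu>0$, $u\in H^1_0$. Its norm is given by $\nr U_Q^2=\nr U^2+Q(U)$. We also write $Q$ for the sesquilinear form, and we set
\[
T(z)=P-iQ-zm:\Kc\to\Kc^*.
\]
The weak formulation of the time-harmonic problem \eqref{eq-mhd}--\eqref{eq-bc} is
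\begin{equation}\label{eq-weak}
T(\om)U=\Phi,\qquad\Phi=-imf.
\end{equation}
By definition $H_{\eta,\nu}=m^{-1}(P-iQ)$, with domain the set of $U\in\Kc$ such that $(P-iQ)U\in\Hc$.

\begin{lemma}\label{lem-invertible}
If $\Im z\geq0$ and $z\neq0$, then $T(z)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\alpha=\nr{T(z)U}_{\Kc^*}\nr U_Q$. The imaginary part of $\innp{T(z)U}U$ gives $Q(U)\leq\alpha$, so $\nr{Jb}^2\lesssim\alpha/\eta$. Testing against $(u,0)$ and $(0,b)$ we get $|z|\nr U^2\lesssim\nr{Jb}\nr y+\alpha$. Thus $\nr U_Q^2\leq C_{\eta,z}\alpha$. The same estimate holds for the adjoint.
\end{proof}

We set $G(z)=T(z)^{-1}$, so that $(H_{\eta,\nu}-z)^{-1}=G(z)m$. Since $m$ is an automorphism of $\Hc^\sigma$, $\Bc$ and $\Bc^*$, it is enough to study $G(z)$.

For the ideal problem we give $J$ its maximal domain in $L^2$. Regularizing first on $M$ with the Hodge Laplacian and then in $s$, we see that $C^\infty(\Omega)$ is a core for $J$. The adjoint is $J^*y=(-\partial_sy,\divg y)$, defined for $y\in H^1_0(]0,1[\,;L^2(M))$ with $\divg y\in L^2$. The operator $PU=(iJb,0,-iJ^*y)$ is self-adjoint, and $H_0=m^{-1}P$. The space $\Cc$ of smooth $U$ for which $u$ vanishes near $\partial\Omega$ is a core for $P$. For $U\in\Kc$ and $W\in\Cc$ we have $P(U,W)=\innp U{PW}$.

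\subsection{Operators which commute with $P$}\label{sec-lift}

We call tangential a pseudo-differential operator on $M$ which depends smoothly on $s$. The classes $\Psi^\mu$ are those of type $(1,0)$. Let $\Delta\geq0$ be the Hodge Laplacian of $M$ and let $\Lambda=(1+\Delta)^{1/2}$, acting on each component. On functions we set $\Lambda_0=\Delta^{1/2}$, with the convention $\Lambda_0^{-1}1=0$, and we denote by $\Pi_{\rm c}$ the projection on the constants. The operators
\[
X_2=-i\,d_M\Lambda_0^{-1},\qquad X_1=\star X_2
\]
map functions to $1$-forms. They have order $0$ and principal symbols $e_2=\xi/|\xi|$ and $e_1=\star e_2$. We have $X_j^*X_j=1-\Pi_{\rm c}$ and $X_1^*X_2=0$, and $1-X_1X_1^*-X_2X_2^*$ is the projection on harmonic forms. Setting $y_j=X_j^*y$ and $b_j=X_j^*b_M$, we have
\begin{equation}\label{eq-hodge}
X_1^*Jb=\partial_sb_1,\qquad X_2^*Jb=\partial_sb_2-i\Lambda_0b_s,\qquad\divg y=i\Lambda_0y_2,
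\end{equation}
and $\star d_Mb_M$ is a non-zero constant multiple of $\Lambda_0b_1$.

Let $C$ be a scalar, formally self-adjoint pseudo-differential operator on $M$, independent of $s$. After adding a smoothing operator we can and do assume that $C1=0$. Its \emph{lift} $\hat C$ acts
\[
\text{as } \tilde C=X_1CX_1^*+X_2CX_2^*\text{ on $y$ and $b_M$},\qquad\text{as $C$ on $w$},\qquad\text{as }\Lambda_0^{-1}C\Lambda_0\text{ on }b_s.
\]
It has the same scalar principal symbol as $C$, and the lift of $C^2$ is $\hat C^2$. For a sesquilinear form $S$ (or an operator, seen as a form) we set
\[
S^C(U,W)=i\big(S(\hat CU,W)-S(U,\hat CW)\big).
\]

\begin{lemma}\label{lem-lift}
We have $P^C=0$. For $C$ in a bounded subset of $\Psi^0$ we have $Q(\hat CU)\lesssim Q(U)$. For $C$ in a bounded subset of $\Psi^1$, the tangential operator $m^C$ is symmetric and bounded in $\Psi^0$, and
\[
|Q^C(U,W)|\lesssim Q(U)^{1/2}Q(W)^{1/2}.
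\]
\end{lemma}

\begin{proof}
Since $d_M=iX_2\Lambda_0$ on functions, we have $J\hat Cb=\tilde CJb$. As $\tilde C$ is symmetric, $P^C=0$. Moreover $\star d_M\tilde Cb_M=\Lambda_0C\Lambda_0^{-1}\star d_Mb_M$. Therefore
\begin{equation}\label{eq-curl}
\curl\hat Cb=C^\sharp\curl b,
\end{equation}
where $C^\sharp$ is tangential and has the same scalar principal symbol as $C$. The operator $\hat C$ commutes with $\partial_s$ and preserves the Dirichlet condition, and the viscous part of $Q$ is equivalent to $\nu\nr u_{H^1}^2$. The estimates follow, since the principal symbols are real and scalar and cancel in the commutators.
\end{proof}

We fix $\chi\in C^\infty(\R_+,[0,1])$ equal to $1$ on $[0,1]$ and supported in $[0,2]$. For $K\geq1$ we set $\chi_K=\chi(\Lambda/K)$ and $\zeta_K=1-\chi_K$. These operators commute with $P$. The operator $\zeta_K$ is the lift of its scalar version, and $K\zeta_K$ is bounded in $\Psi^1$. So $[\chi_K,m]$ is $O(K^{-1})$ on $\Hc$ and $O(1)$ from $\Hc^{-1}$ to $\Hc$. Splitting $U$ at frequency $K$ we get
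\begin{equation}\label{eq-comm-chi}
\nr{[\chi_K,m]U}\lesssim K^{-1/2}\nr U_{\Bc^*},\qquad\nr{\chi_KU}\lesssim K^{1/2}\nr U_{\Bc^*}.
\end{equation}

\subsection{The Alfv\'en symbol}

We set $\Xc U=(y_1,y_2,w,b_1,b_2,b_s)$. The principal symbol $\bfm(s,x,\xi)$ of $\Xc m\Xc^*$ is the matrix of $m$ in the frame $(e_1,e_2)$. Let $(m^y_{jl})$ and $(m^b_{jl})$ be its blocks for $y$ and $b$, and let
\[
a=m^y_{11},\qquad\kappa=-\frac{m^b_{12}}{m^b_{22}},\qquad c=m^b_{11}+\kappa m^b_{12}=\min_{t\in\R}\big(m^b_{11}+2tm^b_{12}+t^2m^b_{22}\big).
\]
Take $|\xi|=1$. The vector orthogonal to $B$ which projects on $e_1$ has length $|\pi^*\xi|/|B|$, so $a=\rho\ell/\beta$. The distance from $\pi^*e_1$ to the line $\R\,\pi^*e_2$ is $|\varpi|/|\pi^*\xi|=|B|/|\pi^*\xi|$, so $c=1/(\beta\ell)$. Given $\om>0$, let $(Y,Z)(s,x,\xi)$ be the solution of
\begin{equation}\label{eq-YZ}
i\partial_sY=\om cZ,\qquad i\partial_sZ=\om aY,\qquad Y|_{s=0}=0,\quad Z|_{s=0}=1.
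\end{equation}
Eliminating $Z$ gives the differential equation in \eqref{eq-SL} with $\lambda=\om$. Thus $D=Y|_{s=1}$ vanishes exactly on $\Sigma(\om)$. We set
\[
\bfv=(Y,0,0,Z,\kappa Z,0),\qquad E=\int_0^1\bfm\bfv\cdot\bar\bfv\,ds=\int_0^1\big(a|Y|^2+c|Z|^2\big)\,ds>0.
\]

\begin{lemma}\label{lem-FH}
For any smooth function $k$ on $T^*M\setminus0$ we have on $\Sigma(\om)$
\[
\int_0^1\{\bfm,k\}\bfv\cdot\bar\bfv\,ds=-\frac E\om\{p,k\}.
\]
\end{lemma}

\begin{proof}
Since $\kappa$ realizes the minimum which defines $c$, the integrand is $\{a,k\}|Y|^2+\{c,k\}|Z|^2$. On $\Sigma(\om)$ the pair $(Y,Z)$ is an eigenvector, for the simple eigenvalue $p$, of the problem $(i\partial_sZ,i\partial_sY)=p\,(aY,cZ)$ with $Y(0)=Y(1)=0$. The operator on the left is symmetric and does not depend on $(x,\xi)$. We apply $\{\cdot,k\}$ to this equation and take the product with $(Y,Z)$.
\end{proof}

\section{Structure of the quasimodes}\label{sec-quasimodes}

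In this section $\om>0$ is fixed. For $U\in\Kc$ we set
\[
\res(U)=\sup_{\nr W_Q\leq1}\big|P(U,W)-\om\innp{mU}W\big|.
\]
If $T(\om)U=\Phi$ or $T(\om)^*U=\Phi$ with $\Phi\in\Hc$, then $\res(U)\leq\nr\Phi+Q(U)^{1/2}$.

\begin{definition}
Let $(\eta_n,\nu_n)\to0$. A sequence $(U_n)$ is a \emph{quasimode} if it is bounded in $\Hc$ and if, for the parameters $(\eta_n,\nu_n)$, we have $U_n\in\Kc$, $Q(U_n)\to0$ and $\res(U_n)\to0$. A bounded sequence $W_n\in\Dc(P)$ is an \emph{ideal quasimode} if $(P-\om m)W_n\to0$ in $\Hc$.
\end{definition}

\subsection{Reduction to the ideal system}

The form $Q$ may control only one of the two fields. The next lemma shows that this is enough at high frequencies. It is uniform for $\om$ in a compact subset of $]0,+\infty[$.

\begin{lemma}\label{lem-high}
For $U\in\Kc$ and $K\geq1$ we have
\[
\nr{\zeta_KU}^2\lesssim\Big(1+\frac1{\delta K^2}\Big)Q(U)+\res(U)^2+\frac1K\nr U_{\Bc^*}^2 .
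\]
\end{lemma}

\begin{proof}
We write $\zeta$ for $\zeta_K$ and $\vartheta^2$ for the right-hand side. By \eqref{eq-comm-chi} we have $\nr{[\zeta,m]U}\lesssim\vartheta$.

\stepp The numbers $P(U,(\zeta^2u,0))$ and $P(U,(0,\zeta^2b))$ are complex conjugate, and the two test functions have $Q$-norm $O(\nr{\zeta U}+\vartheta)$. By definition of $\res(U)$, this gives the equipartition of energy
\[
\big|\innp{m\zeta u}{\zeta u}-\innp{m\zeta b}{\zeta b}\big|\lesssim\vartheta\nr{\zeta U}+\vartheta^2 .
\]
So it is enough to prove that $\nr{\zeta u}\lesssim\vartheta$ or $\nr{\zeta b}\lesssim\vartheta$. If $\delta=\nu$, then $\nr{\zeta u}\lesssim K^{-1}\nr u_{H^1}\lesssim\vartheta$.

\stepp Assume that $\delta=\eta$ and set $q=-i\Lambda_0^{-1}\zeta b_2$. By \eqref{eq-hodge},
\[
\zeta b=dq+e,\qquad e=X_1\zeta b_1+i\big(\Lambda_0^{-1}\zeta X_2^*Jb\big)\,ds,
\]
and $\nr e\lesssim K^{-1}\nr{\curl b}\lesssim\vartheta$. The test function $W=(0,\zeta dq)$ is curl free, so $P(U,W)=Q(W)=0$ and $|\innp{\zeta mb}{dq}|\lesssim\vartheta\nr{dq}$. Hence $\innp{m\zeta b}{\zeta b}\lesssim\vartheta\nr{\zeta b}+\vartheta^2$.
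\end{proof}

We set $U^\perp=(y,0,b)$ and $U^\parallel=(0,w,0)$. The corresponding decomposition $\Hc=\Hc^\perp\oplus\Hc^\parallel$ is preserved by $m$, $P$ and $\chi_K$, and $P$ vanishes on $\Hc^\parallel$.

\begin{lemma}\label{lem-represent}
Let $L$ be an antilinear form on $\Kc$ such that $|L(W)|\leq\alpha_0\nr W+\alpha_1Q(W)^{1/2}$, and let $K\geq1$. There are $V,V'\in\Hc^\perp$ with $\nr V\lesssim\delta^{1/2}\alpha_1$ and $\nr{V'}\lesssim\alpha_0+K\delta^{1/2}\alpha_1$ such that
\[
L(\chi_KW)=\innp V{PW}+\innp{V'}W\qquad\text{for }W\in\Cc\cap\Hc^\perp.
\]
\end{lemma}

\begin{proof}
For $W=(y,0,b)$, the only terms of $Q(W)$ which contain $\partial_s$ are controlled by $Jb$ and $\partial_sy$, hence by $PW$. Thus $Q(\chi_KW)\lesssim\delta(\nr{PW}^2+K^2\nr W^2)$, and we apply the Hahn--Banach theorem.
\end{proof}

\begin{proposition}\label{prop-reduction}
If $(U_n)$ is a quasimode, there is an ideal quasimode $(W_n)$ such that $U_n-W_n\to0$ in $\Hc$.
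\end{proposition}

\begin{proof}
We drop the index $n$ and take $K=\delta^{-1/2}$. Lemma \ref{lem-high} gives $\zeta_KU\to0$. Testing against $U^\parallel$ gives $\nr w^2\lesssim\res(U)(\nr w+Q(U)^{1/2})$, so $w\to0$. We apply Lemma \ref{lem-represent} to $L=(P-\om m)U$, with $\alpha_0=\alpha_1=\res(U)$. Then $V,V'\to0$ and
\[
\innp{\chi_KU^\perp-V}{PW}=\innp{\om\chi_KmU^\perp+V'}W .
\]
This holds for all $W\in\Cc$, since both sides vanish on $\Hc^\parallel$. So $W_n=\chi_KU^\perp-V$ belongs to $\Dc(P)$ and $PW_n=\om\chi_KmU^\perp+V'$. By \eqref{eq-comm-chi} this is $\om mW_n+o(1)$.
\end{proof}

\subsection{Ideal quasimodes}

We denote by $\Op$ a fixed quantization on $M$. Homogeneous symbols are cut off near the zero section.

\begin{proposition}\label{prop-structure}
Let $(U_n)$ be a quasimode or an ideal quasimode which goes weakly to $0$. Then $\Lambda^{-1}U_n\to0$. Moreover there is a bounded sequence $(g_n)$ in $L^2(M)$ such that, in $L^2$,
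\[
\Lambda^{-1}g_n\to0,\qquad\Xc U_n-\Op(\bfv)g_n\to0,\qquad\Op(D)g_n\to0 .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop-reduction} we can assume that $(U_n)$ is ideal. We drop the index, and $o(1)$ refers to $L^2(\Omega)$. We have $w=o(1)$, $y=0$ for $s\in\{0,1\}$, and
\begin{equation}\label{eq-ideal}
\begin{gathered}
Jb=-i\om m_yy+o(1),\\
\partial_sy=-i\om(m_bb)_M+o(1),\qquad\divg y=i\om(m_bb)_s+o(1).
\end{gathered}
\end{equation}

\stepp By \eqref{eq-hodge} and \eqref{eq-ideal}, the sequences $y$, $b_1$ and the harmonic part of $b_M$ are bounded in $H^1(]0,1[\,;L^2(M))$. They go weakly to $0$, so they go to $0$ in $C([0,1];H^{-1}(M))$ by the Ascoli theorem. In particular the harmonic parts of $y$ and $b_M$ are $o(1)$, and $\Lambda^{-1}Jb=o(1)$. Since $\Lambda_0y_2$ is bounded, we also have $y_2=o(1)$. Thus $y=X_1y_1+o(1)$.

\stepp We prove that $b=b^\circ+o(1)$, where $b^\circ=X_1b_1+X_2\Op(\kappa)b_1$ has no component along $ds$. Let
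\[
q=-i\Lambda_0^{-1}\big(b_2-\Op(\kappa)b_1\big)+\int_0^s\Pi_{\rm c}b_s\,ds'.
\]
Then $d_Mq=X_2(b_2-\Op(\kappa)b_1)$. Since $\Lambda^{-1}Jb$ and $\Lambda^{-1}b_1$ are $o(1)$, \eqref{eq-hodge} gives $\partial_sq=b_s+o(1)$. Hence $b-b^\circ=dq+o(1)$. The sequence $q$ is bounded in $H^1(\Omega)$ and goes weakly to $0$, so it goes to $0$ in $L^2(\Omega)$ and in $L^2(\partial\Omega)$.

As $(0,dq)\in\ker P$, we have $\innp{m_bb}{dq}\to0$. On the other hand
\[
\innp{m_bb^\circ}{dq}=\innp{X_2^*(m_bb^\circ)_M}{i\Lambda_0q}+\innp{(m_bb^\circ)_s}{\partial_sq}.
\]
Since $m^b_{21}+\kappa m^b_{22}=0$, the function $X_2^*(m_bb^\circ)_M$ is the image of $b_1$ by an operator of order $-1$. So the first term goes to $0$. The second goes to $0$ after an integration by parts in $s$, because $b^\circ$ is bounded in $H^1(]0,1[\,;L^2(M))$. Therefore $\innp{m_b(b-b^\circ)}{b-b^\circ}\to0$, as claimed. At this stage we know that $\Lambda^{-1}U\to0$.

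\stepp We apply $X_1^*$ to the first two equations of \eqref{eq-ideal} and obtain
\[
i\partial_sy_1=\om\Op(c)b_1+o(1),\qquad i\partial_sb_1=\om\Op(a)y_1+o(1).
\]
Let $g=b_1|_{s=0}$. It is bounded in $L^2(M)$ and goes to $0$ in $H^{-1}(M)$. By \eqref{eq-YZ} the pair $(\Op(Y)g,\Op(Z)g)$ solves the same system up to $o(1)$, with the same initial value up to a term which goes to $0$. By the Gronwall lemma its difference with $(y_1,b_1)$ goes to $0$ in $C([0,1];L^2(M))$. Since $y_1|_{s=1}=0$, we get $\Op(D)g\to0$.
\end{proof}

\begin{corollary}\label{cor-commutator}
In the setting of Proposition \ref{prop-structure}, let $(C_n)$ be a bounded sequence in $\Psi^1$ as in Section \ref{sec-lift}, with principal symbols $k_n$. Then
\[
\innp{m^{C_n}U_n}{U_n}=\Big\langle\Op\Big(\int_0^1\{\bfm,k_n\}\bfv\cdot\bar\bfv\,ds\Big)g_n,g_n\Big\rangle_{L^2(M)}+o(1).
\]
\end{corollary}

\begin{proof}
We have $\hat C_n=\Xc^*(C_n+C_n')\Xc$, where $C_n'=\Lambda_0^{-1}C_n\Lambda_0-C_n$ is bounded in $\Psi^0$ and only acts on $b_s$. Moreover $1-\Xc^*\Xc$ is tangential and smoothing. Since $b_s\to0$ and $\Lambda^{-1}U_n\to0$, the left-hand side is $\innp{i[\Xc m\Xc^*,C_n]\Xc U_n}{\Xc U_n}+o(1)$. We replace $\Xc U_n$ by $\Op(\bfv)g_n$ and use the symbolic calculus.
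\end{proof}

\section{Uniform resolvent estimates}\label{sec-resolvent}

This section contains the proof of Theorem \ref{th-resolvent}. By compactness it is enough to work near a fixed $\om\in\Ec$. Let $k$ be given by Definition \ref{def-escape}, let $A$ be a formally self-adjoint operator with principal symbol $k$ and $A1=0$, and let
\[
N=-m^A .
\]
This is a symmetric tangential operator of order $0$. We will also use the smoothing operators $A_K=\chi_KA\chi_K$, whose lifts are bounded on $\Kc$. They form a bounded family in $\Psi^1$. By Lemma \ref{lem-lift} and by density, the forms $m^{A_K}$, $N^{A_K}$ and $Q^{A_K}$ converge pointwise to $m^A$, $N^A$ and $Q^A$ as $K\to\infty$.

\subsection{The Mourre estimate}

\begin{proposition}\label{prop-mourre-seq}
There is $c_0>0$ such that for any quasimode or ideal quasimode $(U_n)$ which goes weakly to $0$ we have $\liminf\big(\innp{NU_n}{U_n}-2c_0\nr{U_n}^2\big)\geq0$.
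\end{proposition}

\begin{proof}
By Corollary \ref{cor-commutator} we have $\innp{NU_n}{U_n}=\innp{\Op(\sigma_N)g_n}{g_n}+o(1)$, where $\sigma_N$ is real and homogeneous of degree $0$. By Lemma \ref{lem-FH}, $\sigma_N=E\{p,k\}/\om>0$ on $\{D=0\}$. So $\sigma_N+C|D|^2>0$ everywhere if $C$ is large. We conclude with the G\aa rding inequality, since $\Op(D)g_n\to0$, $\Lambda^{-1}g_n\to0$ and $\nr{U_n}\lesssim\nr{g_n}+o(1)$.
\end{proof}

If $PW=\lambda mW$ with $\lambda\neq0$, then $P^{A_K}=0$ gives $\innp{m^{A_K}W}W=0$, and hence $\innp{NW}W=0$. An orthonormal sequence of eigenvectors of $H_0$ whose eigenvalues tend to $\om$ would contradict Proposition \ref{prop-mourre-seq}. This proves the first assertion of Theorem \ref{th-resolvent}. From now on we assume that $\om\in\Oc$.

\begin{proposition}\label{prop-mourre}
There are $\delta_0>0$ and $C\geq0$ such that for $\delta\leq\delta_0$ and $U\in\Kc$,
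\[
c_0\nr U^2\leq\innp{NU}U+C\big(Q(U)+\res(U)^2\big).
\]
\end{proposition}

\begin{proof}
Otherwise there are parameters with $\delta_n\to0$ and unit vectors $U_n$ such that $\innp{NU_n}{U_n}+n(Q(U_n)+\res(U_n)^2)<c_0$. Since $N$ is bounded, $(U_n)$ is a quasimode. By Proposition \ref{prop-reduction} its weak limit points belong to $\ker(P-\om m)=\{0\}$. This contradicts Proposition \ref{prop-mourre-seq}.
\end{proof}

\subsection{The differential inequality}

Let $\eps_0>0$ be small. For $|z-\om|\leq\eps_0$, $\Im z>0$ and $\eps\in[0,\eps_0]$ we set
\[
T_\eps(z)=P-iQ-z(m+i\eps N).
\]
Assume that $T_\eps(z)U=\Phi\in\Hc$. Then $\res(U)\lesssim\nr\Phi+Q(U)^{1/2}+\eps_0\nr U$. If $\eps_0$ is small enough, Proposition \ref{prop-mourre} gives
\[
\frac{c_0}2\nr U^2\leq\innp{NU}U+C\big(Q(U)+\nr\Phi^2\big).
\]
On the other hand
\[
Q(U)+\Im z\,\innp{mU}U+\eps\Re z\,\innp{NU}U=-\Im\innp\Phi U .
\]
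Taking $\eps_0$ smaller if necessary, we obtain the quadratic estimate
\begin{equation}\label{eq-quadratic}
(\eps+\Im z)\nr U^2+Q(U)\lesssim|\innp\Phi U|+\eps\nr\Phi^2 .
\end{equation}
In particular $\nr U\lesssim\nr\Phi/(\eps+\Im z)$. By Lemma \ref{lem-invertible} and the method of continuity, $T_\eps(z)$ has an inverse $G_\eps(z)$, which is smooth in $\eps$ and holomorphic in $z$. The estimate \eqref{eq-quadratic} also holds if $T_\eps(z)^*U=\Phi$, with the same proof.

\begin{proposition}\label{prop-uniform}
For $\delta\leq\delta_0$ and for $z,z'$ close to $\om$ in the closed upper half-plane,
\[
\nr{G(z)}_{\Bc\to\Bc^*}\lesssim1,\qquad\nr{G(z)-G(z')}_{\Hc^1\to\Hc^{-1}}\lesssim|z-z'|^{1/3}.
\]
\end{proposition}

\begin{proof}
For fixed $(\eta,\nu)$ the map $G$ is continuous up to the real axis, so we can assume that $\Im z,\Im z'>0$.

\stepp Let $\Phi,\Psi\in\Hc^1$, $U=G_\eps\Phi$ and $W=G_\eps^*\Psi$. We have
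\[
T_\eps^{A_K}(U,W)=i\innp U{\hat A_K^*\Psi}-i\innp{\hat A_K^*\Phi}W,\qquad T_\eps^{A_K}=-iQ^{A_K}-zm^{A_K}-iz\eps N^{A_K}.
\]
We let $K\to\infty$. Since $\partial_\eps\innp{G_\eps\Phi}\Psi=iz\innp{NU}W$, we get
\begin{equation}\label{eq-derivative}
\partial_\eps\innp{G_\eps\Phi}\Psi=\innp{\hat A^*\Phi}W-\innp U{\hat A^*\Psi}-Q^A(U,W)-z\eps\innp{N^AU}W .
\end{equation}

\stepp Let $\Phi\in\Ran\Pi_j$ be non-zero and $e(\eps)=|\innp{G_\eps\Phi}\Phi|+\nr\Phi^2$. For $\eps\geq\eps_j:=2^{-j}\eps_0$ we have $e(\eps)\lesssim2^j\nr\Phi^2$, because $\nr{G_\eps}\lesssim1/\eps$. By \eqref{eq-quadratic}, \eqref{eq-derivative} and Lemma \ref{lem-lift}, we have almost everywhere
\[
|e'(\eps)|\lesssim2^j\nr\Phi\,\eps^{-1/2}e(\eps)^{1/2}+e(\eps).
\]
The Gronwall lemma for $e^{1/2}$ on $]0,\eps_j]$ gives $e(\eps)\lesssim2^j\nr\Phi^2$ for all $\eps$. We insert this in \eqref{eq-quadratic} and sum over $j$. For all $\Phi\in\Bc$ we obtain
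\begin{equation}\label{eq-besov-quadratic}
\eps^{1/2}\nr{G_\eps\Phi}+Q(G_\eps\Phi)^{1/2}\lesssim\nr\Phi_\Bc,
\end{equation}
and the same estimate for $G_\eps^*$.

\stepp Let $\Phi\in\Ran\Pi_j$ and $\Psi\in\Ran\Pi_l$. We can assume that $j\leq l$, the other case being obtained with the adjoint. By \eqref{eq-besov-quadratic} and \eqref{eq-derivative},
\[
|\innp{G_{\eps_l}\Phi}\Psi|\lesssim\nr\Phi_\Bc\nr\Psi_\Bc,\qquad|\partial_\eps\innp{G_\eps\Phi}\Psi|\lesssim\big(2^{l/2}\eps^{-1/2}+1\big)\nr\Phi_\Bc\nr\Psi_\Bc .
\]
We integrate over $]0,\eps_l]$ and sum over $j$ and $l$. This is the first estimate.

\stepp For $\Phi$ and $\Psi$ in the unit ball of $\Hc^1\subset\Bc$, the same formulas give $|\partial_\eps\innp{G_\eps\Phi}\Psi|\lesssim\eps^{-1/2}$. Moreover $|\partial_z\innp{G_\eps\Phi}\Psi|\lesssim\nr U\nr W\lesssim\eps^{-1}$. Thus $\innp{(G(z)-G(z'))\Phi}\Psi$ is $O(\eps^{1/2}+|z-z'|/\eps)$, and we choose $\eps=|z-z'|^{2/3}$.
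\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-resolvent}]
\stepp Let $\Im z>0$, $W\in\Cc$ and $V=G(z)(P-zm)W-W$. Then $T(z)V=iQW$, so
\[
Q(V)+\Im z\,\innp{mV}V\leq Q(W)^{1/2}Q(V)^{1/2}.
\]
As $Q(W)=O(\delta)$, we get $V\to0$. Since $(P-zm)\Cc$ is dense and $\nr{G(z)}\lesssim1/\Im z$, the operator $G(z)$ converges strongly to $(P-zm)^{-1}$ as $\delta\to0$.

It follows that $(P-zm)^{-1}$ satisfies the estimates of Proposition \ref{prop-uniform}. So it has boundary values near $\om$, and the spectrum of $H_0$ is purely absolutely continuous there. For $\Phi\in\Hc^1$ the maps $z\mapsto G(z)\Phi\in\Hc^{-1}$ are equicontinuous, so they converge uniformly up to the real axis. With the bound from $\Bc$ to $\Bc^*$, the convergence extends to $\Hc^{-\sigma}$ by interpolation and to $\Phi\in\Bc$ by density. This proves (ii).

\stepp It remains to prove the second estimate in (i). Let $z$ be real and close to $\om$, let $K=\delta^{-1/3}$ and let $U=G(z)\Phi$. If $\Phi\in\Bc$, then $Q(U)\leq|\innp\Phi U|\lesssim\nr\Phi_\Bc^2$. Since $1/(\delta K^2)=K$, Lemma \ref{lem-high} and \eqref{eq-comm-chi} give $\nr U\lesssim K^{1/2}\nr\Phi_\Bc$. The same holds for $G(z)^*$, so $\nr{G(z)^*\chi_K}\lesssim K$ on $\Hc$. For $\Phi\in\Hc$ we deduce that $\nr{\chi_KU}\lesssim K\nr\Phi$. Using Lemma \ref{lem-high} again,
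\[
\nr U^2\lesssim K^2\nr\Phi^2+K\nr\Phi\nr U+K^{-1}\nr U^2 .
\]
For small $\delta$ this gives $\nr U\lesssim K\nr\Phi$. We have also obtained
\begin{equation}\label{eq-energy-upper}
\nr{G(z)\Phi}^2\lesssim\delta^{-1/3}\nr\Phi_\Bc^2.\qedhere
\end{equation}
\end{proof}

\section{The limit of the dissipated power}\label{sec-power}

Before proving Theorem \ref{th-power} we check that the Alfv\'en continuum lies in the spectrum.

\begin{lemma}\label{lem-spectrum}
If $\Sigma(\om)\neq\emptyset$, then $\om$ belongs to the spectrum of $H_0$.
\end{lemma}

\begin{proof}
Let $g_n\in C^\infty(M)$ be normalized wave packets which concentrate on a ray of $\Sigma(\om)$, so that $\Lambda^{-1}g_n\to0$ and $\Op(D)g_n\to0$. Let $\theta_n\in C_0^\infty(]0,1[,[0,1])$ tend to $1$ pointwise, so slowly that $\nr{\theta_n'}_\infty\nr{\Lambda^{-1}g_n}\to0$. We set
\begin{gather*}
y_1=\Op(Y)g_n-s\Op(D)g_n,\qquad b_1=\Op(Z)g_n,\qquad b_2=\Op(\kappa Z)g_n,\\
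b^\circ=X_1b_1+X_2b_2,\qquad y_2=\om\theta_n\Lambda_0^{-1}(m_bb^\circ)_s,\qquad b_s=-i\Lambda_0^{-1}\big(\partial_sb_2+i\om X_2^*m_yX_1y_1\big),
\end{gather*}
and $W_n=(X_1y_1+X_2y_2,0,b^\circ+b_s\,ds)\in\Dc(P)$. The functions $y_2$, $\partial_sy_2$ and $b_s$ go to $0$ in $L^2$, and $\liminf\nr{W_n}>0$. Let us check \eqref{eq-ideal}, using \eqref{eq-hodge}. The components along $X_1$ of the first two equations follow from \eqref{eq-YZ}. The components along $X_2$ follow from the choices of $b_s$ and $\kappa$, and the harmonic components go to $0$. In the third equation the error is $-i\om(1-\theta_n)(m_bb^\circ)_s+o(1)$. It goes to $0$ because $b^\circ$ is bounded in $L^\infty(]0,1[\,;L^2(M))$. So $(W_n)$ is a Weyl sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-power}]
By \eqref{eq-weak} we have $Q(U_{\eta,\nu})=\Im\innp{G(\om)\Phi}\Phi$ with $\Phi=-imf\in\Hc^1$. So the convergence follows from Theorem \ref{th-resolvent}. Up to a positive constant, the continuous function $\Pc(\cdot,F)$ is the density on $\Oc$ of the spectral measure of $f$.

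If $\om\in\Oc$ and $\Sigma(\om)=\emptyset$, then $D$ is elliptic. By Proposition \ref{prop-structure} there is no Weyl sequence, so $\om$ is in the resolvent set and $\Pc(\om,F)=0$.

Now let $I\subset\Oc$ be an open interval on which $\Sigma\neq\emptyset$. The condition $\Sigma(\om)\neq\emptyset$ is open in $\Oc$, since $dp\neq0$ on $\Sigma(\om)$. We can assume that $I$ is bounded. By Lemma \ref{lem-spectrum} the spectral subspace of $H_0$ for $I$ is not trivial. It cannot be orthogonal to all the vectors $(F/\rho,0)$. Otherwise its elements would satisfy $u=0$. As the subspace is invariant, they would satisfy $Jb=0$ and belong to $\ker H_0$, which is absurd. So the $F$ such that $\Pc(\cdot,F)=0$ on $I$, which are those for which $\mathbf 1_I(H_0)f=0$, form a closed and proper subspace of $C^\infty(\Omega)$. We conclude by the Baire theorem, applied to the intervals $I$ with rational endpoints.
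\end{proof}

\section{Concentration of the heating}\label{sec-location}

We finally turn to Theorem \ref{th-location}. We fix $\om\in\Oc$ and omit it in $\Sigma$, $\Gamma$ and $\Ac$.

\subsection{The classical flow}

On $\Sigma$ the function $\{p,k\}$ is bounded below by a positive constant, and we have $|k|\lesssim|\xi|$ and $|\{p,|\xi|\}|\lesssim1$. So a trajectory can only cease to exist by reaching the zero section, where $k$ tends to $0$. It follows that $\Sigma\setminus\Gamma$ is the set of points whose backward trajectory meets $\{k<0\}$. This set is open, and the flow is defined on it for all negative times. On $\Gamma$ we have $k>0$, and the flow is defined for all positive times.

\begin{lemma}\label{lem-null}
The set $\Ac$ is compact and has measure zero.
\end{lemma}

\begin{proof}
The cone $\Gamma$ is closed, so $\Ac$ is compact. Let $\tau>0$ be the time needed to reach the zero section from a point of $\Gamma$. It is homogeneous of degree $1$ and $|\xi|\lesssim\tau$. The Liouville measure of $\Sigma$ is homogeneous of degree $2$, so the measure of $\{\tau\leq t\}\subset\Gamma$ is $vt^2$ for some finite $v$. The map $\varphi^1$ preserves this measure and sends $\{\tau\leq1\}$ onto $\{1<\tau\leq2\}$. Hence $v=3v$, and $v=0$. Thus $\Gamma/\R_+^*$ is a null set in the surface $\Sigma/\R_+^*$, and so is its smooth image $\Ac$ in the surface $M$.
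\end{proof}

\subsection{Frequencies of size $\delta^{-1/3}$}

We consider any sequence of parameters with $\delta\to0$, from which we freely extract subsequences. We set $h=\delta^{1/3}$ and $U=U_{\eta,\nu}=G(\om)\Phi$. By Proposition \ref{prop-uniform} and \eqref{eq-energy-upper},
\begin{equation}\label{eq-bounds}
\nr U_{\Bc^*}\lesssim1,\qquad Q(U)\lesssim1,\qquad\nr U^2\lesssim h^{-1}.
\end{equation}
So $h^{1/2}U$ is a quasimode which goes weakly to $0$. Let $(g_n)$ be given by Proposition \ref{prop-structure}, let $\mu_0$ be its semiclassical measure at scale $h$, restricted to $T^*M\setminus0$, and let $\mu=E\mu_0$. This is a finite measure. It is supported in $\Sigma$ since $\Op(D)g_n\to0$.

\begin{proposition}\label{prop-flux}
Let $\psi\in C^\infty(T^*M,\R)$ vanish near the zero section and be constant outside a compact set. If $C$ is a self-adjoint semiclassical quantization of $\psi$, then
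\[
\lim Q(\hat CU)=\frac12\int\{p,\psi^2\}\,d\mu .
\]
\end{proposition}

\begin{proof}
The families $h^{-1}C$ and $h^{-1}C^2$ are bounded in $\Psi^1$. By Lemma \ref{lem-lift}, the number $P(U,\hat C^2U)$ is real and $\Re Q(U,\hat C^2U)=Q(\hat CU)+O(h)$. Since $\Phi$ is smooth and $U$ is bounded in $\Bc^*$, we have $\innp\Phi{\hat C^2U}\to0$. We test \eqref{eq-weak} against $\hat C^2U$ and take the imaginary part. This gives
\[
Q(\hat CU)=-\om\Im\innp{mU}{\hat C^2U}+o(1)=-\frac\om2\innp{m^{C^2/h}h^{1/2}U}{h^{1/2}U}+o(1).
\]
The principal symbol of $C^2/h$ is $k_n=h^{-1}\psi^2(x,h\xi)$. By homogeneity $\{\bfm,k_n\}(s,x,\xi)=\{\bfm,\psi^2\}(s,x,h\xi)$, and $\{\bfm,\psi^2\}$ has compact support away from the zero section. The result follows from Corollary \ref{cor-commutator} and Lemma \ref{lem-FH}.
\end{proof}

\begin{corollary}\label{cor-support}
The measure $\mu$ is supported in $\Gamma$.
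\end{corollary}

\begin{proof}
Let $\psi\in C_0^\infty(\Sigma\setminus\Gamma,\R)$. For $t\geq0$ the function $\psi_t=\psi\circ\varphi^t$, extended by $0$, belongs to $C_0^\infty(\Sigma)$. We extend it to $T^*M\setminus0$ and apply Proposition \ref{prop-flux}. Since $Q\geq0$, we see that $t\mapsto\int\psi_t^2\,d\mu$ is non-decreasing. The time spent by a trajectory in $\supp\psi$ is uniformly bounded, because $k$ is bounded there and grows at a definite rate. So for all $t_0>0$
\[
\int\psi^2\,d\mu\leq\frac1{t_0}\int_0^{t_0}\!\!\int\psi_t^2\,d\mu\,dt\lesssim\frac{\mu(\Sigma)}{t_0}.\qedhere
\]
\end{proof}

\subsection{Lower frequencies}

We now show that the smaller transverse frequencies dissipate almost nothing. This includes any boundary layer that they may have at the walls.

\begin{proposition}\label{prop-low}
For $\eps\in\,]0,1]$ we have $\limsup Q(\chi_{\eps/h}U)\lesssim\eps^{3/2}$.
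\end{proposition}

\begin{proof}
Let $K=\eps/h$. By Lemma \ref{lem-lift},
\[
Q(\chi_KU)=\Re Q(U,\chi_K^2U^\parallel)+\Re Q(U,\chi_K^2U^\perp)+O(K^{-1}).
\]

\stepp Testing \eqref{eq-weak} against $U^\parallel$ gives $\nr w^2\lesssim Q(U)+\nr w$, so $w$ is bounded in $L^2$. Testing against fixed functions shows that it converges weakly to $w_\infty=-\Phi_w/(\om m_w)$. Finally the test function $\chi_K^2U^\parallel$ gives
\[
-\Re Q(U,\chi_K^2U^\parallel)=\om\Im\innp{m_ww}{\chi_K^2w}+\Im\innp{\chi_K^2\Phi_w}w .
\]
The first term is $O(K^{-1})$ and the second tends to $\Im\innp{\Phi_w}{w_\infty}=0$.

\stepp We apply Lemma \ref{lem-represent} to $L=Q(U,\cdot)$, with $\alpha_0=0$ and $\alpha_1\lesssim1$. Thus $\nr V\lesssim\delta^{1/2}$ and $\nr{V'}\lesssim K\delta^{1/2}$. Let $\Psi=\chi_K(\om mU+\Phi)^\perp$. By \eqref{eq-comm-chi} and \eqref{eq-bounds}, $\Psi$ and $\chi_KU$ are $O(K^{1/2})$. As in Proposition \ref{prop-reduction}, the equation \eqref{eq-weak} shows that $\tilde U=\chi_KU^\perp-iV$ belongs to $\Dc(P)$, with $P\tilde U=\Psi+iV'$. We test \eqref{eq-weak} against $\chi_K^2U^\perp$. Since $P(U,\chi_K^2U^\perp)$ and $\innp{P\tilde U}{\tilde U}$ are real,
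\[
-\Re Q(U,\chi_K^2U^\perp)=\Im\innp\Psi{\chi_KU^\perp}=\Im\innp{P\tilde U}{iV}-\Re\innp{V'}{\chi_KU^\perp}.
\]
This is $O(K^{1/2}\delta^{1/2}+K^{3/2}\delta^{1/2})=O(h+\eps^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-location}]
\stepp The first assertion is Lemma \ref{lem-null}. Let $\theta\in C^\infty(M,[0,1])$ vanish near $\Ac$ and be equal to $1$ outside $\mathcal V$. We consider the seminorm given by $[W]^2=\int_\Omega(\theta\circ\pi)^2\qq(W)\leq Q(W)$. For $\eps\leq1\leq R$ we write
\[
U=\chi_{\eps/h}U+(\chi_{R/h}-\chi_{\eps/h})U+\zeta_{R/h}U .
\]
The first term is controlled by Proposition \ref{prop-low}. For the third we use Proposition \ref{prop-flux} with $\psi=1-\chi(|\xi|/R)$. Since $|\{p,\psi^2\}|\lesssim1/R$, we get $\lim Q(\zeta_{R/h}U)\lesssim1/R$.

For the second term we take $\psi=\theta(x)\big(\chi(|\xi|/R)-\chi(|\xi|/\eps)\big)$. This function vanishes near $\Gamma$, so $Q(\hat CU)\to0$ by Proposition \ref{prop-flux} and Corollary \ref{cor-support}. By \eqref{eq-curl} and the semiclassical calculus, $\curl\hat Cb$ differs from $\theta\curl(\chi_{R/h}-\chi_{\eps/h})b$ by $O(h\nr{\curl b})$ in $L^2$. Similarly $\nabla\hat Cu$ differs from $\theta\nabla(\chi_{R/h}-\chi_{\eps/h})u$ by $O(h\nr u_{H^1})$. Hence
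\[
[(\chi_{R/h}-\chi_{\eps/h})U]\leq Q(\hat CU)^{1/2}+O(h)\to0 .
\]
Altogether $\limsup[U]^2\lesssim\eps^{3/2}+1/R$. We let $\eps\to0$ and $R\to\infty$. Since the sequence of parameters was arbitrary, $[U_{\eta,\nu}]\to0$ as $\delta\to0$.

\stepp The upper bound for the energy is in \eqref{eq-bounds}. Assume that the lower bound fails. Then $h^{1/2}U\to0$ along some sequence. Since $\int_0^1|\bfv|^2\,ds>0$, Proposition \ref{prop-structure} and the G\aa rding inequality give $g_n\to0$, so $\mu=0$. Then $Q(\zeta_{\eps/h}U)\to0$ for all $\eps>0$ by Proposition \ref{prop-flux}. With Proposition \ref{prop-low} we obtain $\Pc(\om,F)=\lim Q(U)=0$.
\end{proof}

\end{document}
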